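\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,esint,hyperref}

\DeclareMathOperator{\divg}{div}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{re}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathfrak A}
\newcommand{\cN}{\mathfrak N}
\newcommand{\vp}{\varphi}
\newcommand{\sm}{\setminus}

\begin{document}

\title[A short proof of Carleson estimates for the Green function]
{A short proof of the Carleson estimates for the Green function on domains with lower dimensional boundaries}
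\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
David, Li and Mayboroda proved that for degenerate elliptic operators on $\R^n\sm\R^d$, $d<n-1$, with a weak Dahlberg--Kenig--Pipher condition, positive solutions that vanish on the boundary are close to multiples of the distance to $\R^d$, in the sense of a Carleson measure estimate. We give a short proof of this theorem and of its small-constant version. At each scale we solve the given equation with the distance function as boundary data, and we link consecutive scales by the comparison principle. The proof needs no regularity theory for model operators, no blow-up argument, and no reverse H\"older inequality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

In \cite{DLM2}, David, Li and Mayboroda showed that the Green function on $\R^n\sm\R^d$, $d<n-1$, is almost affine whenever the oscillations of the coefficients satisfy a quadratic Carleson condition. This extended their theorem on the upper half-space \cite{DLM1}. The aim of this paper is to give a much shorter proof, with the same hypotheses and the same dependence of the constants. We begin with some context.

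Carleson conditions of this type were proposed by Dahlberg, and Kenig and Pipher \cite{KP} proved that they imply the absolute continuity of the elliptic measure. Their effect on the Green function is of interest because of its link with uniform rectifiability, which persists when the boundary has lower dimension; see \cite{DM,FL}. Two methods have been used to get Carleson estimates for the Green function. The one in \cite{DLM1,DLM2} compares a solution, scale by scale, with solutions of model operators. The other one integrates by parts to estimate $\nabla\log(u/D)$, where $D$ is a smooth distance to the boundary. It was developed in \cite{DFM2} for particular operators in higher co-dimension, and in \cite{FLM} for weak Dahlberg--Kenig--Pipher operators in co-dimension one. It allows uniformly rectifiable boundaries, but these two papers use the $A_\infty$ property of the elliptic measure as an ingredient, and their statements do not cover the operators below. The method of this paper is different from both.

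We now recall the setting of \cite{DLM2}. Write the points of $\R^n$ as $(x,t)\in\R^d\times\R^{n-d}$, with $d<n-1$, and set
\[
\Gamma=\{t=0\}\cong\R^d,\qquad \rho(x,t)=\abs t,\qquad dm=\rho^{d+1-n}\,dx\,dt .
\]
We consider $\LL=-\divg(\rho^{d+1-n}\A\nabla)$, where $\A$ is a real measurable $n\times n$ matrix, not necessarily symmetric, such that
\begin{equation}\label{ell}
\A(X)\xi\cdot\zeta\le\mu_0\abs\xi\abs\zeta
\quad\text{and}\quad
\A(X)\xi\cdot\xi\ge\mu_0^{-1}\abs\xi^2
\end{equation}
for $X\in\R^n\sm\Gamma$ and $\xi,\zeta\in\R^n$. For $x\in\R^d$ and $r>0$, let $B_r(x)$ be the open ball of $\R^n$ with center $(x,0)$ and radius $r$, let $\Delta(x,r)=B_r(x)\cap\Gamma$, and let
\[
W(x,r)=\{(y,t):\ y\in\Delta(x,r),\ r/2\le\abs t\le r\}.
\]
Throughout the paper, norms with a set as a subscript are \emph{averages}:
\[
\norm f_E=\Big(\frac1{m(E)}\int_E\abs f^2\,dm\Big)^{1/2}.
\]

\begin{defn}[Carleson norms]
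For $\Delta=\Delta(x,r)$, set
\[
T_\Delta=T(x,r)=\{(y,s)\in\R^{d+1}_+:\ \abs{y-x}^2+s^2<r^2\}.
\]
If $\mu$ is a nonnegative Borel measure on $\R^{d+1}_+$, then $\norm\mu_{\cC}$ is the supremum of $\mu(T_\Delta)/\abs\Delta$ over all surface balls $\Delta$, and $\norm\mu_{\cC(\Delta_0)}$ is the same supremum restricted to $\Delta\subset\Delta_0$.
\end{defn}

\begin{defn}[Weak DKP condition]
Let $\cA_0(\mu_0)$ consist of the matrices that satisfy \eqref{ell} and have the form
\begin{equation}\label{A0}
\A_0(x,t)=\begin{bmatrix} A_0&\mathbf b_0\,t/\abs t\\ t^T\mathbf c_0/\abs t& d_0I_{n-d}\end{bmatrix}.
\end{equation}
Here $t$ is written as a row, and the $d\times d$ matrix $A_0$, the column $\mathbf b_0$, the row $\mathbf c_0$ and the scalar $d_0$ are constant. Set
\[
\alpha(x,r)=\inf_{\A_0\in\cA_0(\mu_0)}\norm{\A-\A_0}_{W(x,r)}.
\]
The weak DKP condition with constant $M$ is the bound $\norm{\alpha(x,r)^2\frac{dxdr}r}_{\cC}\le M$.
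\end{defn}

The distance from a function $u$ to the multiples of $\rho$ in $B_r(x)$ is measured by
\begin{equation}\label{beta}
\beta_u(x,r)=\frac{\norm{\nabla(u-\lambda_{x,r}\rho)}_{B_r(x)}^2}{\norm{\nabla u}_{B_r(x)}^2},
\qquad
\lambda_{x,r}=\frac1{m(B_r(x))}\int_{B_r(x)}\nabla u\cdot\nabla\rho\,dm .
\end{equation}
The space $W_r$, the trace $T$ and weak solutions are recalled in Section~\ref{sec pre}. Here is the main theorem of \cite{DLM2}; we exclude $u\equiv0$, for which $\beta_u$ is not defined.

\begin{thm}\label{mt}
Let $\A$ satisfy \eqref{ell} and the weak DKP condition with constant $M$. Let $x_0\in\R^d$ and $R>0$. Suppose that $u\in W_r(B_R(x_0))$ is a nonnegative weak solution of $\LL u=0$ in $B_R(x_0)\sm\Gamma$, that $u\not\equiv0$, and that $Tu=0$ on $\Delta(x_0,R)$. Then
\[
\norm{\beta_u(x,r)\frac{dxdr}r}_{\cC(\Delta(x_0,R/2))}\le C+CM,
\]
with $C=C(d,n,\mu_0)$.
\end{thm}

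In particular this applies to the Green function with a pole outside $\overline{B_R(x_0)}$. Theorem~\ref{mt} follows from the case $\tau=1/2$ of the following refinement, also from \cite{DLM2}, which is the statement that we prove.

\begin{thm}\label{mt2}
Let $\A$ satisfy \eqref{ell}, and let $x_0$, $R$ and $u$ be as in Theorem~\ref{mt}. Then for $0<\tau\le1/2$,
\[
\norm{\beta_u(x,r)\frac{dxdr}r}_{\cC(\Delta(x_0,\tau R))}
\le C\tau^a+C\norm{\alpha(x,r)^2\frac{dxdr}r}_{\cC(\Delta(x_0,R))},
\]
where $C$ and $a>0$ depend only on $d$, $n$ and $\mu_0$.
\end{thm}

The proof in \cite{DLM2} replaces $\A$ by a matrix $\A_0\in\cA_0(\mu_0)$, and so it needs a decay estimate for the solutions of the model equation. These solutions are split into a radial part, which is reduced to the half-space, and a rotational part, which is handled by a blow-up argument. The return to $\LL$ then requires several reverse H\"older inequalities and a lower bound for the energy at small scales.

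We keep the operator and replace the function $\rho$ instead. Let $h_r$ solve $\LL h_r=0$ in $B_r(x)\sm\Gamma$ with boundary values $\rho$. Since $\abs{\nabla\rho}=1$, a plain energy estimate bounds $\nabla(h_r-\rho)$ by an $L^2$ oscillation $\gamma(r)$ of the coefficients. Since $u$ and $h_r$ solve the same equation, the comparison principle applies to them. If $\delta(r)$ denotes the oscillation of $\log(u/h_r)$ in $B_{r/2}(x)\sm\Gamma$, we get
\[
\delta(r)\le\theta\,\delta(2r)+C\gamma(2r)
\qquad\text{and}\qquad
\beta_u(x,r/4)^{1/2}\le C\delta(r)+C\gamma(r),
\]
with $\theta<1$ and with no smallness assumption. It only remains to sum a geometric series. The results that we quote are basic facts from the elliptic theory of \cite{DFM1}, valid for every matrix that satisfies \eqref{ell}. All of them are also used in \cite{DLM2}, and no result of \cite{DLM1,DLM2} is used without proof.

The individual tools have precedents. The function $h_r$ is the analogue of the Dirichlet correctors of Avellaneda and Lin \cite{AL}. The oscillation of the logarithm of a quotient is Hilbert's projective distance, and Lemma~\ref{lem contr} is an instance of Birkhoff's contraction principle \cite{Bi}. It is also a form of the classical argument for the H\"older continuity of quotients of positive solutions; see \cite{JK}, and \cite[Corollary 6.4]{DEM} in higher co-dimension. Lemma~\ref{lem h} is the usual energy comparison, which appears in \cite{DLM1,DLM2} for general solutions. The plan of passing from a decay estimate to a Carleson estimate, and the chaining argument of Lemma~\ref{lem gamma}, come from those two papers. What appears to be new is the way in which Section~\ref{sec decay} combines these tools to bypass the model equation.

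The paper is organized as follows. Section~\ref{sec pre} lists the general facts about solutions. Section~\ref{sec decay} proves a pointwise decay estimate for $\beta_u$, and Section~\ref{sec cm} integrates it.

\section{Preliminaries}\label{sec pre}

From now on, $C$ denotes positive constants that depend only on $d$, $n$ and $\mu_0$. In the polar coordinates $t=\rho\,\omega$, $\omega\in S^{n-d-1}$, we have $dm=dx\,d\rho\,d\omega$. So $m(B_r(x))$ and $m(W(x,r))$ are constant multiples of $r^{d+1}$. In particular $\norm f_{B_{r/2}(x)}\le C\norm f_{B_r(x)}$, which we use without comment.

Let $B$ be a ball centered on $\Gamma$. The space $W_r(B)$ (where $r$ is not a radius) consists of the functions $f\in L^1_{loc}(B)$ with $\nabla f\in L^2_{loc}(B,m)$. Such a function has a trace
\[
Tf(y)=\lim_{s\to0}\fint_{B_s(y)}f(X)\,dX\qquad\text{for almost every }y\in\Gamma\cap B.
\]
It is a weak solution of $\LL f=0$ in $B\sm\Gamma$ if
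\begin{equation}\label{weak}
\int_B\A\nabla f\cdot\nabla\vp\,dm=0
\end{equation}
for all $\vp\in C_0^\infty(B\sm\Gamma)$. Set
\[
H(B)=\{f\in W_r(B):\ \nabla f\in L^2(B,m),\ Tf=0\text{ on }\Gamma\cap B\}.
\]
To save words, a \emph{solution in $B$} will mean an element of $H(B)$ that is a weak solution in $B\sm\Gamma$. Away from $\Gamma$ the operator is locally uniformly elliptic, so solutions are continuous in $B\sm\Gamma$ and satisfy the interior Harnack inequality. As $B\sm\Gamma$ is connected, a nonnegative solution is either identically zero or positive everywhere in $B\sm\Gamma$. In the latter case we call it \emph{positive}.

We quote three estimates from \cite{DFM1}.

\begin{lem}[Poincar\'e inequality, {\cite[Lemma 4.2]{DFM1}}]
If $f\in H(B_r(x))$, then $\norm f_{B_r(x)}\le Cr\norm{\nabla f}_{B_r(x)}$.
\end{lem}

(The lemma is stated in \cite{DFM1} for functions defined on $\R^n$. Apply it to cutoffs of $f$ on smaller concentric balls, and let the radius increase to $r$.)

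\begin{lem}[Caccioppoli inequality, {\cite[Lemma 8.11]{DFM1}}]
If $f$ is a nonnegative solution in $B_r(x)$, then $\norm{\nabla f}_{B_{r/2}(x)}\le Cr^{-1}\norm f_{B_r(x)}$.
\end{lem}

\begin{lem}[Comparison principle, {\cite[Theorem 11.17]{DFM1}}]\label{lem cp}
There is a constant $K=K(d,n,\mu_0)\ge2$ such that, if $f$ is a nonnegative solution and $g$ a positive solution in $B_r(x)$, then
\[
\sup_{B_{r/2}(x)\sm\Gamma}\frac fg\le K\inf_{B_{r/2}(x)\sm\Gamma}\frac fg .
\]
\end{lem}

We also use the continuity of the trace and the usual rules for truncations \cite[Theorem 3.4 and Lemma 6.1]{DFM1}, in the following form. The space $H(B)$ is complete for the norm $\norm{\nabla f}_B$. If $f\in H(B)$, then $f^-=\max(-f,0)$ and $\abs f$ belong to $H(B)$, with $\nabla f^-=-\mathbf 1_{\{f<0\}}\nabla f$ and $\abs{\nabla\abs f}=\abs{\nabla f}$ almost everywhere. Let $H_0(B)$ be the closure of $C_0^\infty(B\sm\Gamma)$ in $H(B)$. By density, solutions in $B$ satisfy \eqref{weak} for all $\vp\in H_0(B)$.

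\begin{lem}[Dirichlet problem]\label{lem P}
For $f\in H(B)$ there is a unique solution $Pf$ in $B$ such that $Pf-f\in H_0(B)$. The map $P$ is linear and fixes solutions. Moreover
\[
\norm{\nabla Pf}_B\le\mu_0^2\norm{\nabla f}_B
\qquad\text{and}\qquad
\abs{Pf}\le P\abs f\ \text{ in }B\sm\Gamma .
\]
\end{lem}

\begin{proof}
The Lax--Milgram theorem in $H_0(B)$ gives existence and uniqueness, and hence the second sentence. Testing the equation with $Pf-f$ gives the energy bound.

For the last inequality it is enough to show that $f\ge0$ implies $Pf\ge0$, and to apply this to $\abs f\pm f$. Take $\vp_k\in C_0^\infty(B\sm\Gamma)$ converging to $Pf-f$ in $H_0(B)$. As $f\ge0$, the functions $(f+\vp_k)^-$ have compact support in $B\sm\Gamma$, so they lie in $H_0(B)$. They are bounded in that space and converge to $(Pf)^-$ in $L^2(B,m)$. Thus $(Pf)^-\in H_0(B)$, and testing the equation with it shows that $(Pf)^-=0$.
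\end{proof}

\section{Decay estimates}\label{sec decay}

In this section the center $x\in\R^d$ is fixed, and we write $B_r=B_r(x)$ and $\norm\cdot_r=\norm\cdot_{B_r}$.

\subsection{The projective distance between solutions}
For positive functions $f$ and $g$ on $B_r\sm\Gamma$, set
\[
D_r(f,g)=\sup_{B_r\sm\Gamma}\log\frac fg-\inf_{B_r\sm\Gamma}\log\frac fg\in[0,+\infty].
\]
This quantity is symmetric, satisfies the triangle inequality, and does not change when $f$ or $g$ is multiplied by a positive constant.

\begin{lem}\label{lem contr}
Set $\theta=1-1/K$. If $f$ and $g$ are positive solutions in $B_r$, then
\[
D_{r/2}(f,g)\le\log K\qquad\text{and}\qquad D_{r/2}(f,g)\le\theta D_r(f,g).
\]
\end{lem}

\begin{proof}
The first bound is Lemma~\ref{lem cp}. For the second one we may assume that $D_r(f,g)<\infty$ and that $\inf_{B_r\sm\Gamma}f/g=1$. Let $1+p$ and $1+q$ be the infimum and the supremum of $f/g$ on $B_{r/2}\sm\Gamma$. Lemma~\ref{lem cp}, applied to $f-g\ge0$ and $g$, gives $q\le Kp$. Hence $1+q\le(1+p)^K$, and
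\[
D_{r/2}(f,g)=\log(1+q)-\log(1+p)\le\theta\log(1+q)\le\theta D_r(f,g).\qedhere
\]
\end{proof}

\subsection{Solutions with boundary values $\abs t$}
Let $\V$ be the vector space of the fields
\[
V(y,t)=(\mathbf b,\ \kappa\,t/\abs t),\qquad\mathbf b\in\R^d,\ \kappa\in\R .
\]
It contains $\nabla\rho$, and each of its elements has constant length. In polar coordinates $V\cdot\nabla\vp=\mathbf b\cdot\nabla_y\vp+\kappa\,\partial_\rho\vp$ and $dm=dy\,d\rho\,d\omega$, so
\begin{equation}\label{divfree}
\int_{B_r}V\cdot\nabla\vp\,dm=0\qquad\text{for }V\in\V\text{ and }\vp\in H_0(B_r).
\end{equation}
(This is clear for $\vp\in C_0^\infty(B_r\sm\Gamma)$ and extends by density.) The oscillation of the coefficients will enter only through
\begin{equation}\label{gamma}
\gamma(r)=\gamma(x,r)=\inf_{V\in\V}\norm{\A\nabla\rho-V}_{B_r(x)} .
\end{equation}
Let $P_r$ be the map of Lemma~\ref{lem P} for the ball $B_r$. Since $\rho\in H(B_r)$, we can set
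\[
h_r=P_r\rho .
\]

\begin{lem}\label{lem h}
The function $h_r$ is a positive solution in $B_r$, and
\[
\norm{h_r}_r\le Cr,\qquad\norm{\nabla(h_r-\rho)}_r\le\mu_0\gamma(r).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem P}, $h_r\ge0$ and $\norm{\nabla h_r}_r\le\mu_0^2$, so the first bound follows from Poincar\'e's inequality. Set $\vp=h_r-\rho\in H_0(B_r)$. By \eqref{divfree} with $V=\nabla\rho$, we have $\int_{B_r}\nabla\rho\cdot\nabla h_r\,dm=m(B_r)$. Thus $h_r\not\equiv0$, and $h_r$ is positive. Finally, the equation for $h_r$ and \eqref{divfree} give, for every $V\in\V$,
\[
\int_{B_r}\A\nabla\vp\cdot\nabla\vp\,dm=-\int_{B_r}(\A\nabla\rho-V)\cdot\nabla\vp\,dm .
\]
The second bound follows from \eqref{ell} and the Cauchy--Schwarz inequality.
\end{proof}

The next two lemmas say, in both directions, that being close to a multiple of $\rho$ in energy amounts to being close to $h_r$ in the projective distance.

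\begin{lem}\label{lem A}
If $f$ is a positive solution in $B_r$, then
\[
D_{r/2}(f,h_r)\le C\norm{\nabla(f-\rho)}_r .
\]
\end{lem}

\begin{proof}
Set $\eta=\norm{\nabla(f-\rho)}_r$. Since $D_{r/2}(f,h_r)\le\log K$ in any case, we may assume that $\eta$ is smaller than a constant of our choice. Set $g=P_r\abs{f-\rho}$. By Lemma~\ref{lem P} and Poincar\'e's inequality,
\[
\abs{f-h_r}=\abs{P_r(f-\rho)}\le g
\qquad\text{and}\qquad
\norm g_{r/2}+\norm{f-\rho}_{r/2}\le Cr\eta .
\]
As $\norm\rho_{r/2}$ is a constant multiple of $r$ and $\eta$ is small, $\norm f_{r/2}\ge r/C$. Now Lemma~\ref{lem cp} gives, everywhere in $B_{r/2}\sm\Gamma$,
\[
\abs{\frac{h_r}f-1}\le\frac gf\le K\inf_{B_{r/2}\sm\Gamma}\frac gf\le K\,\frac{\norm g_{r/2}}{\norm f_{r/2}}\le C\eta .
\]
For small $\eta$ this implies that $\abs{\log(h_r/f)}\le C\eta$ there.
\end{proof}

\begin{lem}\label{lem B}
If $u$ is a positive solution in $B_r$, then
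\[
\beta_u(x,r/4)^{1/2}\le CD_{r/2}(u,h_r)+C\gamma(r).
\]
\end{lem}

\begin{proof}
We first rewrite $\beta_u$. For $0<s\le r$ we have $\norm{\nabla\rho}_s=1$, and $\norm{\nabla u}_s>0$ by Poincar\'e's inequality. Expanding the squares gives
\begin{equation}\label{sym}
\beta_u(x,s)=1-\frac{\lambda_{x,s}^2}{\norm{\nabla u}_s^2}=\min_{c\in\R}\norm{\nabla(\rho-cu)}_s^2\le1 .
\end{equation}
That is, $\beta_u$ is the squared sine of the angle between $\nabla u$ and $\nabla\rho$, and we are free to approximate $\rho$ by a multiple of $u$.

Set $\delta=D_{r/2}(u,h_r)$, and let $c$ be the infimum of $h_r/u$ on $B_{r/2}\sm\Gamma$. On this set,
\[
0\le h_r-cu\le(1-e^{-\delta})h_r\le\delta h_r .
\]
By Caccioppoli's inequality and Lemma~\ref{lem h},
\[
\norm{\nabla(h_r-cu)}_{r/4}\le Cr^{-1}\delta\norm{h_r}_{r/2}\le C\delta
\qquad\text{and}\qquad
\norm{\nabla(\rho-h_r)}_{r/4}\le C\gamma(r).
\]
Add these two estimates and use \eqref{sym} with $s=r/4$.
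\end{proof}

\subsection{Decay of $\beta_u$}
Define $a>0$ by $\theta=2^{-a}$.

\begin{prop}\label{prop decay}
If $u$ is a positive solution in $B_{R_0}(x)$, then for $0<r\le R_0$,
\begin{equation}\label{decay}
\beta_u(x,r)\le C\Big(\frac r{R_0}\Big)^a+C\sum_{j\ge0:\ 2^jr\le R_0}2^{-aj}\gamma(x,2^jr)^2 .
\end{equation}
\end{prop}

\begin{proof}
For $s\le R_0$ set $\delta(s)=D_{s/2}(u,h_s)$, so that $\delta(s)\le\log K$. If $2s\le R_0$, then
\begin{align*}
\delta(s)&\le D_{s/2}(u,h_{2s})+D_{s/2}(h_{2s},h_s)\\
&\le\theta D_s(u,h_{2s})+C\norm{\nabla(h_{2s}-\rho)}_s
\le\theta\,\delta(2s)+C\gamma(2s),
\end{align*}
by Lemma~\ref{lem contr}, Lemma~\ref{lem A} with $f=h_{2s}$, and Lemma~\ref{lem h}. By convexity of the square,
\begin{equation}\label{rec}
\delta(s)^2\le\theta\,\delta(2s)^2+C\gamma(2s)^2 .
\end{equation}

If $r>R_0/4$, then \eqref{decay} holds because $\beta_u\le1$. Otherwise let $N\ge2$ be the largest integer such that $2^Nr\le R_0$. Lemma~\ref{lem B}, followed by $N-2$ applications of \eqref{rec}, gives
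\[
\beta_u(x,r)\le C\delta(4r)^2+C\gamma(4r)^2
\le C\theta^N\delta(2^Nr)^2+C\sum_{j=2}^N\theta^j\gamma(2^jr)^2 .
\]
Since $\delta(2^Nr)\le\log K$ and $\theta^N\le(2r/R_0)^a$, this proves \eqref{decay}.
\end{proof}

\section{Carleson measure estimates}\label{sec cm}

The rest of the proof does not involve the equation. Fix $x_0$ and $R$, and set
\[
\cN=\norm{\alpha(x,r)^2\frac{dxdr}r}_{\cC(\Delta(x_0,R))},
\]
which we may assume to be finite.

\subsection{From Whitney regions to balls}
The numbers $\gamma$ are averages over balls, while the hypothesis concerns Whitney regions. We pass from one to the other as in \cite[Section 4.1]{DLM1} and \cite{DLM2}, and include the details.

\begin{lem}\label{lem gamma}
If $0<s\le\ell$ and $\Delta(z,\ell+2s)\subset\Delta(x_0,R)$, then
\begin{equation}\label{gcar}
\int_{\Delta(z,\ell)}\int_0^s\gamma(x,r)^2\,\frac{dr\,dx}r\le C\cN\ell^d .
\end{equation}
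If $\Delta(x,9r)\subset\Delta(x_0,R)$, then
\begin{equation}\label{gpt}
\gamma(x,r)^2\le C\cN .
\end{equation}
\end{lem}

\begin{proof}
Set $F=\A\nabla\rho$. If $\A_0$ is as in \eqref{A0}, then $\A_0\nabla\rho=(\mathbf b_0,d_0t/\abs t)\in\V$. So the orthogonal projection $V_{x,r}$ of $F$ on $\V$ in $L^2(W(x,r),m)$ satisfies
\begin{equation}\label{Vxr}
\norm{F-V_{x,r}}_{W(x,r)}\le\alpha(x,r).
\end{equation}
Suppose that $\abs{x-x'}\le r$ and $3r/4\le r'\le r$. Then $E=W(x,r)\cap W(x',r')$ has measure $m(E)\ge r^{d+1}/C$. Since the elements of $\V$ have constant length,
\[
\abs{V_{x,r}-V_{x',r'}}=\norm{V_{x,r}-V_{x',r'}}_E\le C\alpha(x,r)+C\alpha(x',r').
\]
Fix $(x,r)$ and set $r_j=(3/4)^jr$. For $y\in\Delta(x,r)$, apply the last estimate along the chain $(x,r),(y,r_0),\dots,(y,r_j)$. With \eqref{Vxr} and the Cauchy--Schwarz inequality, we get
\begin{equation}\label{chain}
\norm{F-V_{x,r}}_{W(y,r_j)}^2\le C(j+2)\Big(\alpha(x,r)^2+\sum_{i=0}^j\alpha(y,r_i)^2\Big).
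\end{equation}
Each point $(y',t)\in B_r(x)\sm\Gamma$ satisfies $r_{j+1}<\abs t\le r_j$ for some $j\ge0$. It then lies in $W(y,r_j)$ for all $y\in\Delta(x,r)\cap\Delta(y',r_j)$, a set of measure at least $r_j^d/C$. By Fubini's theorem,
\[
\int_{B_r(x)}\abs{F-V_{x,r}}^2dm\le C\sum_{j\ge0}r_j^{-d}\int_{\Delta(x,r)}\int_{W(y,r_j)}\abs{F-V_{x,r}}^2dm\,dy .
\]
Divide by $m(B_r(x))$, insert \eqref{chain}, and use $\sum_{j\ge i}(j+2)(3/4)^j\le C(4/5)^i$. This yields
\begin{align*}
\gamma(x,r)^2&\le C\sum_{j\ge0}\Big(\frac34\Big)^j\fint_{\Delta(x,r)}\norm{F-V_{x,r}}_{W(y,r_j)}^2dy\\
&\le C\alpha(x,r)^2+C\sum_{i\ge0}\Big(\frac45\Big)^i\fint_{\Delta(x,r)}\alpha\big(y,(3/4)^ir\big)^2dy .
\end{align*}
We integrate over $\Delta(z,\ell)\times(0,s)$, and use Fubini's theorem and the dilation invariance of $dr/r$. The left-hand side of \eqref{gcar} is then at most
\[
C\int_{\Delta(z,\ell+s)}\int_0^s\alpha(y,r)^2\,\frac{dr\,dy}r\le C\cN\ell^d,
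\]
because $\Delta(z,\ell+s)\times(0,s)\subset T(z,\ell+2s)$.

For \eqref{gpt}, let $y\in\Delta(x,r)$ and $2r\le r'\le3r$. Then $B_r(x)\subset B_{r'}(y)$, so $\gamma(x,r)\le C\gamma(y,r')$. Average the square of this inequality over $(y,r')$, and apply \eqref{gcar} with $z=x$ and $\ell=s=3r$.
\end{proof}

\subsection{Proof of Theorems \ref{mt} and \ref{mt2}}
Set $R_0=R/20$. The function $u$ is a positive solution in every ball centered on $\Gamma$ whose closure lies in $B_R(x_0)$. So \eqref{decay} holds for every $(x,r)\in T(x_0,R/2)$: this is Proposition~\ref{prop decay} when $r\le R_0$, and it follows from $\beta_u\le1$ when $r>R_0$.

Let $\Delta=\Delta(z,\ell)\subset\Delta(x_0,\tau R)$ be given, so that $\ell\le\tau R$. Set $s_j=\min(2^j\ell,R_0)$. We integrate \eqref{decay} over $T_\Delta\subset\Delta\times(0,\ell)$ and replace $2^jr$ by $r$ in the $j$-th term, to get
\[
\iint_{T_\Delta}\beta_u(x,r)\frac{dxdr}r
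\le C\tau^a\abs\Delta+C\sum_{j\ge0}2^{-aj}\int_\Delta\int_0^{s_j}\gamma(x,r)^2\,\frac{dr\,dx}r .
\]
Split the inner integral at $s_0$. Since $s_0\le\ell$ and $\Delta(z,\ell+2s_0)\subset\Delta(x_0,R)$, the part where $r<s_0$ contributes at most $C\cN\abs\Delta$, by \eqref{gcar}. In the remaining part $\Delta(x,9r)\subset\Delta(x_0,R)$, so \eqref{gpt} applies, and the contribution is at most $C\cN\abs\Delta\log(s_j/s_0)\le Cj\,\cN\abs\Delta$. Therefore
\[
\frac1{\abs\Delta}\iint_{T_\Delta}\beta_u(x,r)\frac{dxdr}r
\le C\tau^a+C\cN\sum_{j\ge0}(1+j)2^{-aj}\le C\tau^a+C\cN .
\]
This proves Theorem~\ref{mt2}. Taking $\tau=1/2$ and using $\cN\le M$ gives Theorem~\ref{mt}.\qed

\begin{re}
The numbers $\alpha$ were used only in \eqref{Vxr}. So both theorems remain true when $\alpha(x,r)$ is replaced by the smaller quantity $\inf_{V\in\V}\norm{\A\nabla\rho-V}_{W(x,r)}$. In other words, only the action of $\A$ on the direction normal to $\Gamma$ has to satisfy a Carleson condition. A similar observation about the last column of the matrix is made in co-dimension one in \cite[Section 7]{FLM}.
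\end{re}

\begin{re}
The argument also proves the two corresponding theorems of \cite{DLM1} on $\R^{d+1}_+$. One replaces the balls $B_r(x)$ by half balls, $m$ by the Lebesgue measure, $\V$ by the space of constant vector fields, and the three quoted estimates by their classical versions, which go back to \cite{CFMS} for the comparison principle.
\end{re}

\end{document}
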